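\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Mod}{\mathbf{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sn}{\operatorname{sn}}

\title[Rational solutions of $q$-Painlev\'e-IV]{Zeros of large-degree $q$-Okamoto polynomials and poles of rational $q$-Painlev\'e-IV solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-difference Painlev\'e-IV equation has a lattice of rational solutions built from the $q$-Okamoto polynomials. Joshi and Roffelsen posed the problem of extending to this setting the analysis of pole distributions known for the differential equation. We solve the problem for every fixed complex $q$ with $0<|q|<1$ and for every direction in the lattice. We determine the size of the polynomials up to a bounded factor and deduce the limiting distribution of their zeros, and hence of the poles of the solutions. Unlike their differential counterparts, the poles fill no two-dimensional region. One part condenses on the points $\ee^{\pm2\pi\ii/3}q^j$, $j\in\Z$, and the other on arcs defined by a relation between theta functions of nomes $q$ and $q^3$.
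\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Kajiwara, Noumi, and Yamada \cite{KNY01} introduced the $q$-Painlev\'e-IV equation
\begin{equation}
f_j(qx)=a_ja_{j+1}f_{j+1}\,
\frac{1+a_{j+2}f_{j+2}+a_{j+2}a_jf_{j+2}f_j}{1+a_jf_j+a_ja_{j+1}f_jf_{j+1}},\qquad j\in\Z/3\Z,
\label{qP4}
\end{equation}
for functions $f_j=f_j(x)$, where $a_0a_1a_2=q^{3/2}$ and $f_0f_1f_2=q^{3/2}x^3$. (The base called $q$ in \cite{KNY01,JR} is our $q^{3/2}$.) Throughout, $q\in\C$ is fixed with $0<|q|<1$. Schlesinger transformations applied to the solution $f_0=f_1=f_2=q^{1/2}x$ produce rational solutions indexed by $(m,n)\in\Z^2$. These are ratios of the $q$-Okamoto polynomials $Q_{m,n}$, whose degrees grow quadratically with the indices.

We describe the zeros of $Q_{m,n}$ as $(m,n)\to\infty$. They spread over a linearly growing number of annuli, each a fundamental domain for $x\mapsto q^2x$. In each annulus their limiting distribution is a combination of two fixed measures. One consists of four equal point masses, and the other is carried by arcs. The two weights are piecewise linear functions of the position of the annulus.

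Section~\ref{sec:rational} recalls the rational solutions, Section~\ref{sec:scaling} defines the limiting objects, and Section~\ref{sec:results} states the results. The proofs start from a determinant given in Section~\ref{sec:rep}. Section~\ref{sec:basic} rescales it to a nearly banded matrix, Section~\ref{sec:invert} shows that this matrix is uniformly invertible, and Section~\ref{sec:formulae} extracts the asymptotics. Appendix~\ref{app} contains the algebraic arguments.

\subsection{Rational solutions of $q$-Painlev\'e-IV}
\label{sec:rational}

\subsubsection{Representation in terms of special polynomials}
Put $u_0=(1,0)$, $u_1=(0,1)$, $u_2=(-1,-1)$, and $d(m,n)=m^2-mn+n^2-m$. The \emph{$q$-Okamoto polynomials} are determined by $Q_{0,0}=Q_{1,0}=Q_{1,1}=1$ and
\begin{equation}
Q_{v+u_r}(x)Q_{v+u_s}(qx)=Q_{v+u_r+u_s}(x)Q_v(qx)
+xq^{d(v+u_s)-d(v+u_r+u_s)}Q_v(x)Q_{v+u_r+u_s}(qx)
\label{recurrence}
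\end{equation}
for $v\in\Z^2$ and $(r,s)=(0,1),(1,2),(2,0)$. Write $(\tau_0,\tau_1,\tau_2)=(Q_{m,n},Q_{m+1,n},Q_{m+1,n+1})$. By \cite[Theorem 2.7]{KNY01}, the functions
\begin{equation}
f_j(x)=q^{n_j/2}x\,\frac{\tau_{j+1}(qx)\tau_{j+2}(x)}{\tau_{j+1}(x)\tau_{j+2}(qx)},\qquad
(n_0,n_1,n_2)=(2n-m+1,\,1-m-n,\,2m-n+1),
\label{solutions}
\end{equation}
solve \eqref{qP4} with $(a_0,a_1,a_2)=(q^{(3m+1)/2},q^{(3n-3m+1)/2},q^{(1-3n)/2})$.

\subsubsection{The large parameters}
Arrange the numbers $3m$, $3n+1$, $2$ in increasing order as $\ell_{\min}<\ell_{\mathrm{mid}}<\ell_{\max}$. Define integers $M,N\ge0$, $\varepsilon\in\{1,2\}$, and $\sigma\in\{0,1\}$ by
\begin{equation}
\ell_{\mathrm{mid}}-\ell_{\min}=3M+3-\varepsilon,\qquad
\ell_{\max}-\ell_{\min}=3(M+N)+\varepsilon,\qquad \sigma\equiv M+\varepsilon\pmod 2.
\label{MN}
\end{equation}
Then $(m,n)\to\infty$ if and only if $M+N\to\infty$. Set $L=2M+N$ and
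\begin{equation}
\mu_i=\begin{cases}\lfloor i/2\rfloor+1,&0\le i<2M,\\ M+\varepsilon+2(i-2M),&2M\le i<L,\end{cases}
\qquad \beta_i=\mu_i+i.
\label{mu}
\end{equation}
Thus the $\beta_i$ are the first $M+N$ positive integers congruent to $\varepsilon$ modulo $3$, together with the first $M$ congruent to $3-\varepsilon$. The degree of $Q_{m,n}$ is $d=d(m,n)=\sum_i\mu_i=M(M+1)+N(M+N+\varepsilon-1)$.

\subsection{Scaling formalism}
\label{sec:scaling}
Let $b=1/|q|$ and $\omega=\ee^{2\pi\ii/3}$, and fix a value of $\log q$ to define all powers of $q$. We describe $x\in\C^*$ by its class $[x]$ in the torus $\E=\C^*/q^{2\Z}$ and by the number
\[
\kappa=\bigl|\log_b|x|\bigr|,
\]
which is allowed to grow with $M$ and $N$. Sets and measures on $\E$ are identified with their $q^2$-periodic lifts to $\C^*$. With $x=\eta^2$, put
\[
\theta_k(x)=\theta_k(x;q)=\sum_{r\in\Z+k/2}q^{r^2}\eta^{2r}.
\]
This depends only on the parity of $k$, and its square is single-valued in $x$. The substitutions $\eta\mapsto1/\eta$ and $\eta\mapsto q^{1/2}\eta$ give
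\begin{equation}
\theta_k(1/x)=\theta_k(x),\qquad \theta_k(qx)=q^{-1/4}\eta^{-1}\theta_{k+1}(x).
\label{theta}
\end{equation}
At $\eta=q^{1/4}$ we have $\theta_0=\theta_1\neq0$.

\subsubsection{The points}
Let $Z=\{\omega^{\pm1}q^j:j\in\Z\}$, which is a set of four points in $\E$. It is the zero set of
\[
\Theta(x)=(x+1+x^{-1})\prod_{j\ge1}(1+q^jx+q^{2j}x^2)(1+q^jx^{-1}+q^{2j}x^{-2}),
\qquad \Theta(qx)=q^{-1}x^{-2}\Theta(x).
\]

\subsubsection{The arcs}
For each $w\in\C^*$ the function
\begin{equation}
Y_\sigma(x,w)=\theta_\sigma(x;q)^2\,\theta_0(w;q^3)^2-\theta_{\sigma+1}(x;q)^2\,\theta_1(w;q^3)^2
\label{Y}
\end{equation}
has two zeros $[x]\in\E$. Let $\Sigma_\sigma$ be the set traced by these zeros as $w$ runs over the unit circle. Let $\nu_\sigma$ be the probability measure on $\E$ obtained by choosing $w$ uniformly on that circle and giving each zero weight $\frac12$. The set $\Sigma_\sigma$ is the preimage of an analytic curve under an elliptic function, so it is compact and has zero area. By \eqref{theta}, multiplication by $q$ exchanges $(\Sigma_0,\nu_0)$ and $(\Sigma_1,\nu_1)$.

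\begin{proposition}
\label{prop:real}
Let $0<q<1$. Let $\mathfrak{k},\mathbb{K}$ and $\mathfrak{k}_3,\mathbb{K}_3$ be the elliptic modulus and complete elliptic integral for the nomes $q$ and $q^3$, respectively. Then $\Sigma_1$ is the circular arc $\{-\ee^{\ii\vartheta}:|\vartheta|\le\vartheta_q\}$, where $0<\vartheta_q<\pi/3$ is given by
\[
\sn(\mathbb{K}\vartheta_q/\pi,\mathfrak{k})=\mathfrak{k}\sn^2(\mathbb{K}/3,\mathfrak{k}).
\]
Under $\nu_1$, the angle $\vartheta$ is distributed as the solution of
$\sqrt{\mathfrak{k}}\,\sn(\mathbb{K}\vartheta/\pi,\mathfrak{k})=\sqrt{\mathfrak{k}_3}\,\sn(\mathbb{K}_3\psi/\pi,\mathfrak{k}_3)$
with $\psi$ uniform on $[-\pi,\pi]$.
\end{proposition}

\begin{proof}
The function $\rho(x;q)=\theta_1(x)^2/\theta_0(x)^2$ has degree two on $\E$, and $Y_1=0$ means $\rho(x;q)=\rho(w;q^3)$. By \cite[\S22.2]{DLMF}, $\rho(-\ee^{\ii\vartheta};q)=\mathfrak{k}\sn^2(\mathbb{K}\vartheta/\pi,\mathfrak{k})$. In particular $\rho(w;q^3)$ fills $[0,\mathfrak{k}_3]$ for $|w|=1$. The triple product formula gives $\rho(x^3;q^3)=\rho(x;q)\rho(\omega x;q)\rho(\omega^2x;q)$. At $x=1$ this reads $\mathfrak{k}_3=\mathfrak{k}^3\sn^4(\mathbb{K}/3,\mathfrak{k})$, which is less than $\mathfrak{k}\sn^2(\mathbb{K}/3,\mathfrak{k})$. Both zeros of $Y_1$ are therefore of the form $-\ee^{\pm\ii\vartheta}$ stated.
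\end{proof}

\subsubsection{The potentials}
Define
\begin{equation}
A(x)=C_A|\Theta(x)|^{1/4},\qquad
B_\sigma(x)=C_B\exp\left(\frac1{4\pi}\int_0^{2\pi}\log|Y_\sigma(x,\ee^{\ii\psi})|\,\dd\psi\right),
\label{AB}
\end{equation}
where the positive constants are fixed by
\begin{equation}
A(q^{1/2})^2=B_\sigma(q^{1/2})=\Gamma:=\prod_{h\ge1,\ 3\nmid h}|1+q^{h/2}|.
\label{Gamma}
\end{equation}
Both $b^{-\kappa^2/4}A$ and $b^{-\kappa^2/4}B_\sigma$ are functions on $\E$, invariant under $x\mapsto1/x$. In the sense of distributions,
\begin{equation}
\frac{1}{2\pi}\nabla^2\log A=\frac14\sum_{z\in Z}\delta_z,\qquad \frac1{2\pi}\nabla^2\log B_\sigma=\nu_\sigma.
\label{Laplace}
\end{equation}

\subsection{Results}
\label{sec:results}

\subsubsection{Related literature}
For the differential Painlev\'e-IV equation, the generalized Okamoto polynomials are Schur functions of $3$-cores \cite{NY}. Buckingham and Miller \cite{BM} proved by the isomonodromy method that their zeros fill a curvilinear rectangle and four curvilinear triangles. Masoero and Roffelsen \cite{MR} studied the poles through anharmonic oscillators, and Roffelsen and Stokes \cite{RS} studied the real and imaginary roots.

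Joshi and Roffelsen \cite{JR} computed the monodromy data of the solutions \eqref{solutions} for fixed $0<|q|<1$. In \cite[Section 6]{JR} they state as an open problem the extension of \cite{BM,MR} to $q$-difference equations. We know of no earlier large-degree result on the zeros of $Q_{m,n}$. Theta-function asymptotics are known for individual $q$-orthogonal polynomials, of the kind that form the entries of our determinant; see \cite{DIW}. Holroyd \cite{Hol} has located pole arrays for $q$-Painlev\'e-II by transasymptotic methods, which concern a limit in the independent variable and not in the degree.

Our proof uses the method of limit operators \cite{RRS}, and the arcs arise as in the Schmidt--Spitzer theory of Toeplitz matrices \cite{SS}. The main step is a vanishing lemma, Lemma~\ref{lem:vanishing}. It exploits a $q$-difference symmetry of the linear problem through a Casoratian, a device familiar from the Pad\'e approach to Lax pairs \cite{Yam}.

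\subsubsection{Asymptotics of the $q$-Okamoto polynomials}
For $0\le i<L$ set
\[
w_i(x)=\begin{cases}
b^{\kappa\mu_i/2},&\mu_i\le\kappa,\\
b^{\mu_i^2/4}A(x),&\mu_i>\kappa,\quad i<2M,\\
b^{\mu_i^2/4}B_\sigma(x),&\mu_i>\kappa,\quad i\ge2M.
\end{cases}
\]

\begin{theorem}[Asymptotics away from the points and arcs]
\label{thm:size}
Fix $\sigma$ and a compact set $K\subset\E\setminus(Z\cup\Sigma_\sigma)$.
\begin{enumerate}
\item There are constants $C,R>0$, depending only on $q$ and $K$, such that
\begin{equation}
C^{-1}\le\frac{|Q_{m,n}(x)|}{|x|^{d/2}\prod_{i=0}^{L-1}w_i(x)}\le C
\label{main}
\end{equation}
whenever $[x]\in K$, $|\kappa-M-2N|\ge R$, and $N\ge R$. Here $M\ge0$ is arbitrary.
\item For each fixed $N$ there is a set $X\subset\E$, with no accumulation point outside $Z$, with the following property. If $K\cap X=\emptyset$, then the same conclusion holds with $M\ge R$ in place of $N\ge R$, and with constants that may also depend on $N$.
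\end{enumerate}
\end{theorem}

For $x$ in a fixed compact set, \eqref{main} says that $|Q_{m,n}(x)|$ is comparable to $|x|^{d/2}b^{\sum\mu_i^2/4}A(x)^{2M}B_\sigma(x)^N$. Part (1) also excludes stray zeros. For large $N$, every zero is close to $Z\cup\Sigma_\sigma$ in $\E$, unless it lies in one of a bounded number of annuli near $\kappa=M+2N$.

\subsubsection{Distribution of zeros and poles}
Zeros are counted with multiplicity. For $a\in[0,1]$ and $s\in\mathbb{R}$, define a measure on $\E$ by
\begin{equation}
\lambda_{a,s}=\tfrac12(a-|s|)_+\sum_{z\in Z}\delta_z+\min\left\{1-a,\ \tfrac12(2-a-|s|)_+\right\}\nu_\sigma.
\label{lambda}
\end{equation}

\begin{theorem}[Local distribution of zeros]
\label{thm:local}
Fix $\sigma$, write $H=M+N$, and let $j$ denote an even integer.
\begin{enumerate}
\item Suppose that $H\to\infty$, $M/H\to a$, and $j/H\to s$ with $|s|\neq2-a$. Then
\[
\frac1H\sum_{Q_{m,n}(\zeta)=0}\delta_{q^j\zeta}\longrightarrow\lambda_{a,s}\quad\text{vaguely on $\C^*$}.
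\]
\item Let $G\Subset\C^*$ be a domain whose boundary is smooth and misses $Z\cup\Sigma_\sigma$. If $N$ and $\bigl||j|-M-2N\bigr|$ are large enough in terms of $q$ and $G$, then the number of zeros of $Q_{m,n}$ in $q^{-j}G$ is
\[
\tfrac12(M-|j|)_+\,\#(Z\cap G)+\min\left\{N,\ \tfrac12(M+2N-|j|)_+\right\}\nu_\sigma(G)+\bo(1),
\]
uniformly in $M$, $N$, and $j$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Global distribution of zeros]
\label{cor:global}
If $H\to\infty$ and $M/H\to a$ with $\sigma$ fixed, then, weakly on $\mathbb{R}\times\E$,
\[
\frac1{H^2}\sum_{Q_{m,n}(\zeta)=0}\delta_{(H^{-1}\log_b|\zeta|,\,[\zeta])}\longrightarrow\tfrac12\,\dd s\,\lambda_{a,s}(\dd x).
\]
\end{corollary}

\begin{corollary}[Poles of the rational solutions]
\label{cor:poles}
The fraction in \eqref{solutions} is in lowest terms. Hence the poles of $f_j$ in $\C^*$ are exactly the zeros of $\tau_{j+1}(x)\tau_{j+2}(qx)$. Their local and global limiting distributions are the sum of the measures above for $\tau_{j+1}$ and for $\tau_{j+2}$, with $\sigma$ replaced by $1-\sigma$ in the second.
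\end{corollary}

\begin{remark}
The constants depend on $q$. We do not treat $|q|=1$, or limits in which $q\to1$ as the degree grows. We also do not locate the zeros in the annuli near $\kappa=M+2N$. By Corollary~\ref{cor:global}, they are a vanishing fraction of all zeros.
\end{remark}

\subsection{Determinantal representation of the $q$-Okamoto polynomials}
\label{sec:rep}
Define polynomials $\mathsf{e}_k(x)$, equal to zero for $k<0$, by
\begin{equation}
\mathsf{E}(t;x)=(-t;q)_\infty(-xt;q)_\infty=\sum_k\mathsf{e}_k(x)t^k.
\label{seed}
\end{equation}

\begin{proposition}
\label{prop:det}
$Q_{m,n}(x)=D(x)/D(0)$, where $D(x)=\det\bigl(\mathsf{e}_{\beta_i-j}(x)\bigr)_{0\le i,j<L}$.
\end{proposition}

Formulae of this type are due to Kajiwara, Noumi, and Yamada \cite{KNY01,KNY02}. We prove the form we need in Appendix~\ref{app}. It shows that $Q_{m,n}(x)=0$ exactly when there is a polynomial $P\neq0$ of degree less than $L$ such that $P(t)\mathsf{E}(t;x)$ contains none of the powers $t^{\beta_i}$. The function $\mathsf{E}$ is the same for the whole lattice of solutions. Schlesinger transformations change only the list of forbidden powers.

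\subsection{Notation and standard facts}
We write $y_+=\max\{y,0\}$, $(t;q)_k=\prod_{0\le i<k}(1-tq^i)$, and $(q)_k=(q;q)_k$. The letter $C$ denotes a positive constant that may change from line to line, and $\asymp$ means equality up to a factor between $C^{-1}$ and $C$. A doubly infinite matrix that is periodic along its diagonals is a block Laurent matrix, and has a matrix symbol on the unit circle. All our symbols are analytic there. We use the following facts.
\begin{itemize}
\item[(F1)] A scalar Laurent matrix with nonvanishing symbol has as inverse the convolution with a summable sequence. If the winding number is also zero, its compression to a half-line is invertible on $\ell^\infty$. If a matrix symbol has nonvanishing determinant, the compression to a half-line is Fredholm on $\ell^\infty$. See \cite{GF}.
\item[(F2)] For a positive definite matrix symbol, the log-determinant of the section with $k$ block rows is $k$ times the mean of the log-determinant of the symbol, plus $\bo(1)$. The error is uniform on compact families of analytic symbols. See \cite{Wid}.
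\item[(F3)] A holomorphic family of Fredholm operators on a connected open subset of $\C$ that is injective at one point is injective off a subset with no accumulation point in that open set. See \cite[\S XI.8]{GGK}.
\item[(F4)] By the dual Jacobi--Trudi identity, $D(x)$ is the Schur function of the diagram with column lengths $\mu_i$, evaluated at $1,q,q^2,\dots,x,xq,xq^2,\dots$. The value of this Schur function at $1,p,p^2,\dots$ is $p^{\sum\mu_i(\mu_i-1)/2}\prod_h(1-p^h)^{-1}$, where $h$ runs over the hook lengths. The hook lengths in column $i$ are the numbers $\beta_i-k$, where $0\le k<\beta_i$ and $k\notin\{\beta_0,\dots,\beta_{L-1}\}$. See \cite[\S\S I.1, I.3]{Mac}.
\end{itemize}
In particular $D(0)\neq0$ and $D(x)=x^dD(1/x)$, so $Q_{m,n}$ is monic and palindromic. It therefore suffices to prove Theorem~\ref{thm:size} for $|x|=b^\kappa\ge1$, which we assume in Sections~\ref{sec:basic} and \ref{sec:invert}.

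\section{Asymptotic analysis of $D(x)$ for $M+N$ large: Basic principles}
\label{sec:basic}

\subsection{Scaling of the matrix}
We work with the symmetric form of \eqref{seed},
\begin{equation}
E(t)=(-q^{1/2}\eta t;q)_\infty(-q^{1/2}t/\eta;q)_\infty=\sum_ke_kt^k,\qquad
e_k=\frac{q^{k/2}}{\eta^{k}}\mathsf{e}_k(x)=\sum_{j+l=k}\frac{q^{(j^2+l^2)/2}\eta^{j-l}}{(q)_j(q)_l}.
\label{E}
\end{equation}
We always write $|t|=b^\xi$. Put
\[
\Phi(\xi)=\tfrac12(\xi+\tfrac12\kappa)_+^2+\tfrac12(\xi-\tfrac12\kappa)_+^2.
\]
Comparing each factor $1+u$ of $E$ with $\max\{1,|u|\}$ gives
\begin{equation}
|E(t)|\le Cb^{\Phi(\xi)}\ \text{ for all $t$},\qquad |E(t)|\ge C^{-1}b^{\Phi(\xi)}\ \text{ on good circles}.
\label{Ebound}
\end{equation}
Here a circle is \emph{good} if both numbers $\xi\pm\frac12\kappa-\frac12$ are at distance at least $\frac15$ from $\Z$. Every unit interval of $\xi$ contains a good circle. The Legendre transform of $\Phi$ is
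\[
\varphi(k)=\sup_\xi\,(k\xi-\Phi(\xi))=\begin{cases}\frac12k(k-\kappa),&0\le k\le\kappa,\\[2pt] \frac14(k^2-\kappa^2),&k\ge\kappa,\end{cases}
\]
and Cauchy's estimate gives $|e_k|\le Cb^{-\varphi(k)}$.

A second convex function $\Psi$ will measure the size of the polynomial $P$. Define it, up to a constant, by
\begin{equation}
\Psi'=\min\left\{2\Phi'-\tfrac32,\ \tfrac12(\Phi'+3M-\varepsilon)\right\}.
\label{Psi}
\end{equation}
Let $c$ be its Legendre transform, and put $\Delta(j,\xi)=c(j)-j\xi+\Psi(\xi)$ for $j\ge0$. We have $0\le\Psi''\le4$ everywhere, and $\Psi''\ge\frac12$ where $\Phi'>0$. Hence
\begin{equation}
\Delta(j,\xi)\ge\tfrac18(j-\Psi'(\xi))^2\ \text{ for all $\xi$},\qquad
\Delta(j,\xi)\le(j-\Psi'(\xi))^2\ \text{ if $\Phi'(\xi)>0$}.
\label{Delta}
\end{equation}
Define $\xi_i$ by $\Phi'(\xi_i)=\mu_i$. By \eqref{mu}, the minimum in \eqref{Psi} at $\xi_i$ is the first entry if $i<2M$, and equals $i\pm\frac12$. It is the second entry if $i\ge2M$, and equals $i$.

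The scaled matrix $\T$ has entries
\begin{equation}
T_{ij}=e_{\beta_i-j}\,b^{\varphi(\mu_i)+c(i)-c(j)},\qquad 0\le i,j<L.
\label{T}
\end{equation}
By convexity, $\varphi(\beta_i-j)\ge\varphi(\mu_i)+(i-j)\xi_i$. Together with \eqref{Delta} this gives
\begin{equation}
|T_{ij}|\le Cb^{\Delta(i,\xi_i)-\Delta(j,\xi_i)}\le Cb^{-(i-j)^2/16},
\label{band}
\end{equation}
with $C$ depending only on $q$. Evaluating $D(0)$ by (F4), we obtain the exact formula
\begin{equation}
|Q_{m,n}(x)|=|x|^{d/2}\,|\det\T|\,\prod_h|1-q^h|\prod_{\mu_i\le\kappa}b^{\kappa\mu_i/2}\prod_{\mu_i>\kappa}b^{(\mu_i^2+\kappa^2)/4}.
\label{exact}
\end{equation}

\subsection{The four periodic models}
Divide the rows into at most four intervals, according to whether $i<2M$ and whether $\mu_i\le\kappa$. Set
\[
(\gamma,\delta_i)=(\tfrac32,\tfrac14(-1)^i)\quad\text{for the intervals with $i<2M$},\qquad
(\gamma,\delta_i)=(3,0)\quad\text{for those with $i\ge2M$}.
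\]
On each interval $\beta_i-\gamma i-\delta_i$ is constant, and we use this to extend $\beta_i$ to all $i\in\Z$. To the interval we attach the doubly infinite matrix $\Mod$ with entries
\begin{equation}
M_{ij}=\begin{cases}
(q)_\infty^{-1}\,q^{\gamma(i-j)^2/2+\delta_i(i-j)}&\text{if $\mu_i\le\kappa$ on the interval},\\[3pt]
(q)_\infty^{-2}\,q^{\gamma(i-j)^2/4+\delta_i(i-j)/2}\,b^{-\kappa^2/4}\theta_{\beta_i-j}(x)&\text{if $\mu_i>\kappa$ on the interval}.
\end{cases}
\label{models}
\end{equation}
We call these the \emph{Gaussian} and \emph{theta} models. Each is invariant under $(i,j)\mapsto(i+4,j+4)$. We say that two matrices agree \emph{up to phases} if they differ by unimodular diagonal factors on the left and right. By \eqref{theta}, up to phases each theta model depends only on $[x]$, and does so continuously.

\begin{lemma}
\label{lem:models}
For each interval there are unimodular numbers $\chi_i,\chi_j'$ such that, for $i$ in the interval and at distance $r_i$ from its ends,
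\[
T_{ij}=\chi_iM_{ij}\chi'_j+\bo\bigl(b^{-(r_i+(i-j)^2)/C}\bigr).
\]
The constants depend only on $q$.
\end{lemma}

\begin{proof}
For $0\le k\le\kappa$, the term of index $l$ in \eqref{E} is $\bo(b^{-\varphi(k)-l(\kappa-k)-l^2})$. So
\[
e_k=(q)_\infty^{-1}q^{k^2/2}\eta^k+\bo(b^{-\varphi(k)-\min\{k,\kappa-k\}}).
\]
For $k\ge\kappa$, put $r=(j-l)/2$. The numerator in \eqref{E} then has modulus $b^{-\varphi(k)-(r-\kappa/2)^2}$. Also $(q)_\infty^2/((q)_j(q)_l)=1+\bo(b^{|r|-k/2})$, and this remains true for $|r|>k/2$ if the left side is read as zero. So
\[
e_k=(q)_\infty^{-2}q^{k^2/4}\theta_k(x)+\bo(b^{-\varphi(k)-(k-\kappa)/2}).
\]
By \eqref{band} we may assume that $r_i$ is large and $|i-j|\le r_i/4$. In this range $\varphi$ is quadratic, with $\varphi''=\alpha$ equal to $1$ or $\frac12$. By \eqref{Psi}, $c$ is also quadratic, with $c'(i)=\varphi'(\mu_i-\delta_i)$ and $c''=\alpha(\gamma-1)$. Therefore
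\[
\varphi(\beta_i-j)-\varphi(\mu_i)+c(j)-c(i)=\alpha\left(\tfrac12\gamma(i-j)^2+\delta_i(i-j)\right).
\]
This shows that the main term of $T_{ij}$ has the modulus of $M_{ij}$. The arguments differ by a function of $i$ plus a function of $j$, because the same is true of $\frac12(\beta_i-j)^2$ and $\frac12\gamma(i-j)^2+\delta_i(i-j)$.
\end{proof}

For $\gamma=3$ both models are scalar Laurent matrices, since $\beta_i-j\equiv\sigma+i-j\pmod2$. Up to constant factors, their symbols are
\begin{equation}
\sum_kq^{3k^2/2}t^k\qquad\text{and}\qquad S(t)=\sum_kq^{3k^2/4}\theta_{\sigma+k}(x)t^k.
\label{symbols}
\end{equation}
The first has no zero on $|t|=1$, by the triple product formula. The second satisfies
\begin{equation}
S(t)S(-t)=Y_\sigma(x,t^2),
\label{SY}
\end{equation}
so it has no zero on $|t|=1$ precisely when $[x]\notin\Sigma_\sigma$. Both symbols are invariant under $t\mapsto1/t$, so their winding numbers are zero. At $\eta=q^{1/4}$, $S$ is a nonzero multiple of $\sum_kq^{3k^2/4}t^k$. Hence $q^{1/2}\notin\Sigma_\sigma$.

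\section{Uniform invertibility of $\T$}
\label{sec:invert}
Invertibility of the models is not enough, because $\T$ could have an approximate null vector concentrated where two intervals meet. In this section we rule this out.

\subsection{Limit matrices}
Consider a sequence of parameters $(M,N,x)$, with $\varepsilon$ and $\sigma$ fixed, such that
\begin{equation}
M+N\to\infty,\qquad|\kappa-M-2N|\to\infty,\qquad[x]\to x_*\in\E\setminus Z.
\label{sequence}
\end{equation}
For each term choose a row $i_*$, and abbreviate $\mu_{i_*},\beta_{i_*},\xi_{i_*}$ to $\mu_*,\beta_*,\xi_*$. We pass to subsequences freely. We may then assume the following:
\begin{itemize}
\item each of $N$, $i_*$, $2M-i_*$, $L-i_*$ is constant or tends to $\pm\infty$;
\item $\beta_*$ is constant modulo $3$, and $\kappa-\mu_*$ has a limit in $[-\infty,\infty]$;
\item the entries $T_{i_*+i,i_*+j}$ converge.
\end{itemize}
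The limit is a matrix $\widehat\T$, indexed by $\Z$ or by a half-line. We call it a \emph{limit matrix}.

We recenter the other objects in the same way:
\[
\widehat\Phi(\xi)=\lim\bigl(\Phi(\xi_*+\xi)-\Phi(\xi_*)-\mu_*\xi\bigr),\qquad
\widehat\Psi(\xi)=\lim\bigl(\Psi(\xi_*+\xi)-\Psi(\xi_*)-i_*\xi\bigr),
\]
\[
\widehat E(t)=\lim b^{-\Phi(\xi_*)}t^{-\mu_*}E(b^{\xi_*}t).
\]
The first two limits exist in $C^1_{\mathrm{loc}}$ along a subsequence, because the second derivatives are bounded and so are the first derivatives at $0$. The third exists locally uniformly on $\C^*$ by \eqref{Ebound} and Montel's theorem. The bounds \eqref{Ebound} hold for $\widehat E$ and $\widehat\Phi$, again with a good circle in each unit interval of $\xi$. From \eqref{Psi},
\begin{equation}
\widehat\Psi'=\min\left\{2\widehat\Phi'+p_1-\tfrac32,\ \tfrac12(\widehat\Phi'+p_2)\right\},\qquad
\begin{aligned}p_1&=\lim(2\mu_*-i_*),\\ p_2&=\lim(\mu_*+3M-\varepsilon-2i_*).\end{aligned}
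\label{Psihat}
\end{equation}
Here $p_1,p_2\in\Z\cup\{+\infty\}$. By \eqref{mu}, $p_1=+\infty$ exactly when $i_*-2M\to+\infty$, and $p_2=+\infty$ exactly when $2M-i_*\to+\infty$.

We need two facts about the zeros of $\widehat E$. Both follow from Hurwitz's theorem. First, $\widehat E(t)$ divides $\widehat E(t/q)$, because $E(t/q)/E(t)$ is a polynomial. Second, the ratio of any two zeros of $\widehat E$ lies in $q^\Z\cup x_*^{\pm1}q^\Z$, so it is not $\omega^{\pm1}$. Put
\[
\mathcal{N}(t)=\widehat E(t)\widehat E(\omega t)\widehat E(\omega^2t).
\]
The second fact says that the three factors are pairwise coprime. It has the following consequence.
\begin{itemize}
\item[($*$)] If a holomorphic function on $\C^*$ is divisible by $\widehat E$, and all exponents in its Laurent series are congruent modulo $3$, then it is divisible by $\mathcal{N}$.
\end{itemize}

\subsection{A vanishing lemma}

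\begin{lemma}
\label{lem:vanishing}
Suppose that $2M-i_*\to+\infty$, or that $N\to\infty$ and $x_*\notin\Sigma_\sigma$. Then $\widehat\T$ is injective on $\ell^\infty$.
\end{lemma}

\begin{proof}
Let $v$ be bounded with $\widehat\T v=0$. Put $\pi_j=\lim b^{-\Delta(i_*+j,\xi_*)}$ and
\[
P(t)=\sum_jv_j\pi_jt^j,\qquad F=P\widehat E,\qquad \Omega=\widehat\Phi+\widehat\Psi.
\]
By \eqref{Delta}, $\pi_j>0$ and
\begin{equation}
|P(t)|\le b^{\widehat\Psi(\xi)}\sum_j|v_j|\,b^{-(j-\widehat\Psi'(\xi))^2/8},\qquad\text{so}\qquad|F(t)|\le Cb^{\Omega(\xi)}.
\label{Fbound}
\end{equation}
It suffices to prove $F=0$. By \eqref{T}, the coefficient of $t^{\beta_{i_*+i}-\beta_*}$ in $F$ is a multiple of $(\widehat\T v)_i$, so it vanishes. If $\beta_*$ stays bounded, the coefficients of all powers below $t^{-\beta_*}$ vanish as well. Split $F=F_0+F_1+F_2$, where $F_r$ collects the exponents congruent to $r-\beta_*$ modulo $3$. Each $F_r$ is an average of rotations of $F$, so it satisfies the bound in \eqref{Fbound}. There are three cases.

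\smallskip
\emph{Case 1: $p_2=+\infty$.} Then $F=F_0$, so $F/\mathcal{N}$ is holomorphic on $\C^*$ by ($*$). By \eqref{Psihat} it is $\bo(|t|^{p_1-3/2})$ on all good circles. Since $p_1-\frac32$ is not an integer, every Laurent coefficient vanishes.

\smallskip
In the remaining cases $N\to\infty$ and $x_*\notin\Sigma_\sigma$.

\smallskip
\emph{Case 2: $p_1=+\infty$ and $|\kappa-\mu_*|\to\infty$.} By Lemma~\ref{lem:models}, up to phases $\widehat\T$ is a Laurent matrix with one of the symbols \eqref{symbols}, or its compression to a half-line. It is invertible by (F1).

\smallskip
\emph{Case 3: all other situations.} Now $p_2$ is finite, and either $p_1$ is finite or $\kappa-\mu_*$ is bounded. In both events $L-i_*\to\infty$, by $N\to\infty$ or by \eqref{sequence}. Hence $F_\varepsilon=0$. Write $F=F_0+G$, with $G=F_{3-\varepsilon}$, and form the Casoratian
\[
W(t)=F_0(t)G(t/q)-F_0(t/q)G(t)=F(t)G(t/q)-F(t/q)G(t).
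\]
The second expression shows that $\widehat E$ divides $W$. The first shows that the exponents of $W$ are congruent to $-\varepsilon-2\beta_*\equiv p_2\pmod3$. By ($*$),
\[
g(t)=\frac{W(t)}{t^{p_2+3}\mathcal{N}(t)}
\]
is a holomorphic function of $t^3$ on $\C^*$. We claim that $g=0$.

On good circles, $|g|\le Cb^{V(\xi)}$, where $V(\xi)=\Omega(\xi)+\Omega(\xi+1)-3\widehat\Phi(\xi)-(p_2+3)\xi$. On any ray where $\widehat\Phi''$ is constant and the second entry in \eqref{Psihat} is the smaller,
\begin{equation}
V'=\tfrac32\widehat\Phi''-3.
\label{slope}
\end{equation}

Consider first $\xi\to+\infty$. There \eqref{slope} applies, with $\widehat\Phi''$ equal to $1$ or $2$. If $\widehat\Phi''=1$, then $g\to0$ on good circles. If $\widehat\Phi''=2$, then $V$ is eventually constant, and we need a little more. In this event Lemma~\ref{lem:models} shows that, up to phases, the rows of $\widehat\T$ approach those of the Laurent matrix with symbol a nonzero multiple of $S$ as $i\to+\infty$. This matrix therefore maps $v$, with its phases adjusted and extended by zero if necessary, to a bounded sequence tending to $0$ at $+\infty$. By (F1), $v_j\to0$ as $j\to+\infty$. Then \eqref{Fbound} improves to $F=o(b^{\Omega})$, and again $g\to0$ on good circles.

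Next let $\xi\to-\infty$. If $p_1=+\infty$, then $\kappa-\mu_*$ is bounded and $\mu_*\to\infty$. So $\widehat\Phi''=1$ near $-\infty$, and \eqref{slope} gives $g=\bo(|t|^{-3/2})$ on good circles. If $p_1$ is finite, then the vanishing coefficients of $F$ give
\begin{equation}
G(t)=\bo(t^{3M+3-\varepsilon-\beta_*})=\bo(t^{p_2+3-p_1}),\qquad t\to0.
\label{Gzero}
\end{equation}
Near $-\infty$ the first entry in \eqref{Psihat} is then the smaller, so $\Omega-3\widehat\Phi=(p_1-\frac32)\xi+\bo(1)$. Also $\Omega(\xi+1)\le\Omega(\xi)+C$ for $\xi\le0$, by convexity. Thus $F_0(t)/\mathcal{N}(t)$ and $F_0(t/q)/\mathcal{N}(t)$ are $\bo(|t|^{p_1-3/2})$ on good circles. With \eqref{Gzero}, this again gives $g=\bo(|t|^{-3/2})$.

A function of $t^3$ with this bound has a removable singularity at $0$. So $g$ is entire and tends to $0$ on circles of growing radius. Hence $g=0$ and $W=0$.

Suppose that neither $F_0$ nor $G$ vanishes identically. Since $W=0$, the quotient $G/F_0$ is invariant under $t\mapsto qt$. It is multiplied by $\omega^{3-\varepsilon}\neq1$ under $t\mapsto\omega t$. It is therefore a nonconstant elliptic function on $\C^*/q^\Z$ whose zeros come in triples. Consequently $G$ has at least three zeros in each annulus $b^{k}\le|t|<b^{k+1}$. If $p_1$ is finite, this is impossible, because $G$ is meromorphic at $0$ by \eqref{Gzero}. If $p_1=+\infty$, Jensen's formula shows that the mean of $\log_b|G|$ over $|t|=b^\xi$ is at least $\frac32\xi^2-C|\xi|$ as $\xi\to-\infty$. This is also impossible, because $\Omega(\xi)=\frac34\xi^2+\bo(|\xi|)$ there.

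So $F$ equals $F_0$ or $G$, and $F/\mathcal{N}$ is holomorphic on $\C^*$ by ($*$). Since $(\Omega-3\widehat\Phi)'\le\frac12(p_2-3\widehat\Phi')\to-\infty$ as $\xi\to+\infty$, this quotient decays faster than every power of $t$ on large good circles. Hence $F=0$.
\end{proof}

Up to phases, both models with $\gamma=\frac32$ occur as limit matrices in Case 1, for any prescribed $x_*\notin Z$. A zero of the determinant of the symbol would give a bounded null vector. Therefore:
\begin{equation}
\text{for $x\notin Z$, the symbols of the models with $\gamma=\tfrac32$ are invertible on the unit circle.}
\label{zone1}
\end{equation}

\subsection{The last rows when $N$ is fixed}
The only limit matrices not yet covered have $N$ constant and $L-i_*$ bounded.

\begin{lemma}
\label{lem:last}
For each $N$ there is a set $X\subset\E$, with no accumulation point outside $Z$, such that these limit matrices are injective on $\ell^\infty$ whenever $x_*\notin X$.
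\end{lemma}

\begin{proof}
Here $M\to\infty$, and $|\kappa-\mu_*|\to\infty$ by \eqref{sequence}. Subtract $2M$ from the indices $i,j$, $3M$ from $\beta_i$, and $M$ from $\mu_i$. The indices now run over $i,j<N$, and the $\beta_i$ with $i<0$ are the negative integers not divisible by $3$. By the expansions of $e_k$ in the proof of Lemma~\ref{lem:models}, up to phases and a constant factor $\widehat\T$ is the matrix $\mathbf{J}$ with entries
\[
J_{ij}=G_{\beta_i-j}\,b^{\alpha\mu_i^2/2+c_*(i)-c_*(j)},\qquad c_*'(j)=\alpha\max\{\tfrac12j+\tfrac34,\ 2j+\varepsilon\}.
\]
Either $\alpha=1$ and $G_k=q^{k^2/2}$, or $\alpha=\frac12$ and $G_k=q^{k^2/4}\theta_{k+\sigma-\varepsilon}(x_*)$.

Suppose first that $G_k$ is a nonzero multiple of $q^{\alpha k^2/2}$. This covers $\alpha=1$, and also $\alpha=\frac12$ with $\eta=q^{1/4}$. If $v$ is bounded and $\mathbf{J}v=0$, then
\[
f(z)=\sum_{j<N}v_jb^{-c_*(j)}q^{\alpha j^2/2}z^j\quad\text{is divisible by}\quad
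\Pi(z)=z^{N-1}\prod_{i<N}\left(1-q^{-\alpha\beta_i}/z\right),
\]
and $f/\Pi$ is holomorphic on $\C^*\cup\{\infty\}$. The coefficients of $f$ are $\bo(b^{-3\alpha(j^2+j)/4})$. Let $|z|=b^{\alpha s}$ with $s\in\Z+\frac12$ and $s\to-\infty$. The sum of $\beta-s$ over the integers $\beta\in(s,0)$ not divisible by $3$ is $\frac13s^2+\bo(1)$. Hence
\[
|f(z)|\le Cb^{\alpha(s^2/3-s/2)},\qquad|\Pi(z)|\ge C^{-1}b^{\alpha(s^2/3-s)}.
\]
So $f/\Pi=\bo(|z|^{1/2})$ on these circles. The maximum principle gives $f=0$, and thus $v=0$.

Now let $\alpha=\frac12$ and let $x_*=\eta^2$ vary. The operator $\mathbf{J}$ is holomorphic in $\eta$. Up to phases and a constant factor, it differs from the half-line compression of the theta model with $\gamma=\frac32$ by a matrix with summable entries. By \eqref{zone1} and (F1), it is Fredholm on the connected set where $\eta^2\notin Z$. It is injective at $\eta=q^{1/4}$, so (F3) applies. Let $X$ be the union of the resulting exceptional sets over the four pairs $(\varepsilon,\sigma)$.
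\end{proof}

\subsection{Uniformity of estimates}

\begin{proposition}
\label{prop:inverse}
Under the hypotheses of either part of Theorem~\ref{thm:size}, and for $R$ large enough, $\T$ is invertible and $\|\T^{-1}\|_{\ell^2\to\ell^2}\le C$.
\end{proposition}

\begin{proof}
We first bound the $\ell^\infty$ norm. If no choice of $R$ and $C$ works, there is a sequence satisfying \eqref{sequence} with $x_*\in K$, and there are vectors $v$ with $\|v\|_\infty=1$ and $\|\T v\|_\infty\to0$. In part (1) we also have $N\to\infty$. Choose $i_*$ with $|v_{i_*}|=1$. By \eqref{band}, a subsequential limit of $(v_{i_*+j})_j$ is a nonzero bounded null vector of a limit matrix. This contradicts Lemma~\ref{lem:vanishing} or Lemma~\ref{lem:last}.

To pass to $\ell^2$ we use the Combes--Thomas argument \cite{CT}. By \eqref{band}, conjugation by $\operatorname{diag}(\ee^{\pm\delta i})$ changes $\T$ by $\bo(\delta)$ in the $\ell^\infty$ operator norm. For a small fixed $\delta>0$, the conjugated matrices therefore have bounded inverses. Thus $|(\T^{-1})_{ij}|\le C\ee^{-\delta|i-j|}$, which gives the $\ell^2$ bound.
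\end{proof}

\section{Asymptotic formulae for the polynomials and the rational solutions}
\label{sec:formulae}

\subsection{The determinant of $\T$}
Regard a model $\Mod$ as a block Laurent matrix with $4\times4$ blocks. Let $\mathfrak{m}(\Mod)$ be one quarter of the mean of $\log|\det|$ of its symbol. If $\Mod$ is invertible, this is the average diagonal entry of $\frac12\log(\Mod\Mod^*)$. It is then unchanged by phases and by shifts of the indices.

Assume the hypotheses of Theorem~\ref{thm:size}. By \eqref{symbols}, \eqref{SY}, \eqref{zone1}, and the compactness of $K$, all four models satisfy $\Mod\Mod^*\ge C^{-1}$. By Proposition~\ref{prop:inverse}, $\T\T^*\ge C^{-1}$ too. Let $\mathbf{S}$ be the block diagonal matrix whose block for the interval $I$ is $\bigl(\chi_i(\Mod_I\Mod_I^*)_{ik}\overline{\chi_k}\bigr)_{i,k\in I}$, where $\Mod_I$ is the model of $I$. Then $\mathbf{S}\ge C^{-1}$.

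By \eqref{band} and Lemma~\ref{lem:models}, the moduli of the entries of $\T\T^*-\mathbf{S}$ have a bounded sum. So this difference has bounded trace norm. Integrating the derivative of $\log\det$ along the segment from $\mathbf{S}$ to $\T\T^*$ gives $\log\det(\T\T^*)=\log\det\mathbf{S}+\bo(1)$. Deleting at most three rows and columns from each block of $\mathbf{S}$ changes this by $\bo(1)$. Hence (F2) yields
\begin{equation}
\log|\det\T|=\sum_I|I|\,\mathfrak{m}(\Mod_I)+\bo(1).
\label{Szego}
\end{equation}

\subsection{Identification of the potentials}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
For the Gaussian models, $\mathfrak{m}$ does not depend on $x$. For the theta model with $\gamma=3$, \eqref{SY} shows that $b^{\kappa^2/4}\ee^{\mathfrak{m}}$ is a constant multiple of $B_\sigma(x)$.

For the theta model with $\gamma=\frac32$, the matrix $b^{\kappa^2/4}\Mod$ is holomorphic in $\eta\in\C^*$. So $U(x)=\mathfrak{m}(b^{\kappa^2/4}\Mod)$ is subharmonic on $\C^*$, and by \eqref{zone1} it is harmonic off $Z$. The shift $(i,j)\mapsto(i+2,j+2)$ changes the parity of $\beta_i-j$ and nothing else. Hence \eqref{theta} gives
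\[
U(1/x)=U(x),\qquad U(qx)=U(x)+\log|q^{-1/4}x^{-1/2}|.
\]
The function $\frac14\log|\Theta|$ satisfies the same two relations. The difference $U-\frac14\log|\Theta|$ therefore lives on the torus $\C^*/q^\Z$. Its Laplacian consists of two equal point masses, at $\omega$ and $\omega^{-1}$. Their sum is zero, so the difference is harmonic and hence constant. Thus $\ee^U$ is a constant multiple of $A$.

By (F4), the hook lengths in a column with $i<2M$ are the $h\le\beta_i$ with $h\equiv\beta_i\pmod3$. In a column with $i\ge2M$ they are not divisible by $3$, and they include all such $h\le3(i-2M)$. Consequently
\begin{equation}
\prod_h|1-q^h|\asymp\Bigl(\prod_{3\nmid k}|1-q^k|\Bigr)^{M+N},\qquad\prod_h|1+q^{h/2}|\asymp\Gamma^{M+N}.
\label{hooks}
\end{equation}
Insert \eqref{Szego} and \eqref{hooks} in \eqref{exact}. This gives \eqref{main}, except that each $w_i$ is multiplied by one of four positive constants. These constants depend only on $q$ and on the type of the interval containing $i$.

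It remains to see that all four equal $1$, and for this we use the estimate just proved in case (1). Let $x\to\infty$ within $K$. Since $Q_{m,n}$ is monic and $M$, $N$ can be varied independently, the two Gaussian constants equal $1$. Next take $x=q^{1/2}$, which is not in $Z\cup\Sigma_\sigma$. The variables in (F4) then form a single geometric progression with ratio $q^{1/2}$. Hence
\[
|Q_{m,n}(q^{1/2})|=b^{\sum(\mu_i^2-\mu_i)/4}\prod_h|1+q^{h/2}|\asymp|x|^{d/2}\,b^{\sum\mu_i^2/4}\,\Gamma^{M+N}.
\]
By \eqref{Gamma}, the two theta constants equal $1$ as well.
\end{proof}

\subsection{Zeros and poles}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $x=q^{-j}y$ with $y$ in a compact subset of $\C^*$, so that $\kappa=|j|+\bo(1)$. Among the rows with $\mu_i>|j|$, the numbers with $i<2M$ and with $i\ge2M$ are, respectively,
\[
N_1=2(M-|j|)_+\qquad\text{and}\qquad N_2=\min\{N,\tfrac12(M+2N-|j|)_+\}+\bo(1).
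\]
Only boundedly many rows have $\mu_i$ between $\kappa$ and $|j|$. For these, $\frac14(\mu_i^2+\kappa^2)-\frac12\kappa\mu_i=\bo(1)$. Also, $A(x)/A(y)$ and $B_\sigma(x)/B_\sigma(y)$ are constant multiples of a power of $|y|$. So there are real numbers $k_1,k_2$, independent of $y$, for which the subharmonic function
\[
u(y)=\log|Q_{m,n}(q^{-j}y)|-k_1\log|y|-k_2
\]
has two properties. First, by Theorem~\ref{thm:size},
\begin{equation}
u=N_1\log A+N_2\log B_\sigma+\bo(1)
\label{u}
\end{equation}
locally uniformly off $Z\cup\Sigma_\sigma$, or off $Z\cup\Sigma_\sigma\cup X$ if $N$ is fixed. Second, $u\le CH$ on each compact subset of $\C^*$. This follows from \eqref{exact}, since \eqref{band} and Hadamard's inequality give $|\det\T|\le C^L$.

For part (1), we may pass to a subsequence along which $N$ is constant or tends to infinity. The hypothesis $|s|\neq2-a$ ensures that Theorem~\ref{thm:size} applies. The subharmonic functions $u/H$ are locally bounded above, and by \eqref{u} they converge off a closed set of zero area. By the compactness theorem for subharmonic functions, they converge in $L^1_{\mathrm{loc}}$. Their Laplacians therefore converge, and \eqref{Laplace} identifies the limit as $2\pi\lambda_{a,s}$.

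For part (2), the error term in \eqref{u} is harmonic and bounded in a fixed neighborhood of $\partial G$. So its flux through $\partial G$ is bounded. The count follows from Green's formula and \eqref{Laplace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Choose a continuous $\chi\ge0$ with compact support in $\C^*$ such that $\sum_{j\in2\Z}\chi(q^jx)=1$. Let $j(s)$ be an even integer nearest to $sH$. For a bounded continuous $f\ge0$ on $\mathbb{R}\times\E$, write $f_\zeta=f(H^{-1}\log_b|\zeta|,[\zeta])$. Then
\[
\frac1{H^2}\sum_\zeta f_\zeta=\frac12\int_{\mathbb{R}}\frac1H\sum_\zeta f_\zeta\,\chi(q^{j(s)}\zeta)\,\dd s.
\]
By Theorem~\ref{thm:local} and Fatou's lemma, the lower limit is at least $\frac12\iint f\,\dd\lambda_{a,s}\,\dd s$. The total masses match, because
\[
\lim\frac{d}{H^2}=a^2+a(1-a)+(1-a)^2=\frac12\int_{\mathbb{R}}\lambda_{a,s}(\E)\,\dd s.
\]
Applying the lower bound to $\sup f-f$ therefore gives the matching upper bound.
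\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poles}]
The indices of any two of $\tau_0,\tau_1,\tau_2$ differ by some $\pm u_r$. By Lemma~\ref{lem:coprime} below, no cancellation occurs in \eqref{solutions}. The three polynomials have the same $M$ and $N$ up to $\bo(1)$. Finally, multiplication by $q^{-1}$ preserves $Z$ and exchanges $\nu_0$ and $\nu_1$.
\end{proof}

\appendix

\section{The linear problem for the rational solutions}
\label{app}
Let $\ell=(\ell_0,\ell_1,\ell_2)$ be nonnegative integers with $\ell_r\equiv r\pmod3$. Let $\B(\ell)$ be the set of integers $\beta\ge0$ such that $\beta<\ell_r$, where $r\equiv\beta\pmod 3$. If it has $L$ elements, then $\ell_0+\ell_1+\ell_2=3L+3$. For any list $\B$ of distinct nonnegative integers, put
\[
D_\B(x)=\det(\mathsf{e}_{\beta-j}(x))_{\beta\in\B,\ 0\le j<|\B|},\qquad d_\B=\sum_{\beta\in\B}\beta-\binom{|\B|}2.
\]
As in (F4), $D_\B$ is a Schur function up to sign, and $D_\B/D_\B(0)$ is monic of degree $d_\B$. If $0\in\B$, this polynomial does not change when we delete $0$ and lower the other elements by $1$.

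Attach to $(m,n)$ any nonnegative triple $\ell=(3m+3k,3n+1+3k,2+3k)$. Then $d_{\B(\ell)}=d(m,n)$. Deleting $0,\dots,\min_r\ell_r-1$ in the way just described turns $\B(\ell)$ into the set of the $\beta_i$ in \eqref{mu}. The Schlesinger step $v\mapsto v+u_r$ raises $\ell_r$ by $3$, that is, it adjoins $\ell_r$ to $\B(\ell)$.

\subsection{Bilinear relations: Proof of Proposition~\ref{prop:det}}
Let $D$ and $D'$ denote the determinants built from a series $\sum y_kt^k$ and from $\sum y_k'^{}t^k=(1+zt)\sum y_kt^k$, respectively. Let $\alpha,\beta\notin\B$ and $L=|\B|$. Consider the matrix with rows indexed by $k\in(\B,\alpha,\beta)$ and columns
\[
y'_k,\ y'_{k-1},\ \dots,\ y'_{k-L+1},\ y_{k-L},\ y'_{k-L}.
\]
Column operations show that its determinant is $zD_{\B\alpha\beta}$. The Desnanot--Jacobi identity for the last two rows and columns gives
\[
zD_{\B\alpha\beta}D'_\B=D_{\B\alpha}D'_{\B\beta}-D_{\B\beta}D'_{\B\alpha}.
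\]
Apply this to $\mathsf{E}(t;x)=(1+xt)\mathsf{E}(t;qx)$ and to $\mathsf{E}(t;qx)=(1+t)\mathsf{E}(qt;x)$. Replacing $t$ by $qt$ multiplies $D_\B$ by $q^{d_\B}$, so we obtain
\begin{align*}
xD_{\B\alpha\beta}(qx)D_\B(x)&=D_{\B\alpha}(qx)D_{\B\beta}(x)-D_{\B\beta}(qx)D_{\B\alpha}(x),\\
q^{d_{\B\alpha\beta}}D_{\B\alpha\beta}(x)D_\B(qx)&=q^{d_{\B\alpha}}D_{\B\alpha}(x)D_{\B\beta}(qx)-q^{d_{\B\beta}}D_{\B\beta}(x)D_{\B\alpha}(qx).
\end{align*}
Eliminating $D_{\B\alpha}(qx)D_{\B\beta}(x)$ gives
\[
(q^{d_{\B\alpha}}-q^{d_{\B\beta}})D_{\B\alpha}(x)D_{\B\beta}(qx)
=q^{d_{\B\alpha\beta}}D_{\B\alpha\beta}(x)D_\B(qx)+xq^{d_{\B\beta}}D_\B(x)D_{\B\alpha\beta}(qx).
\]
Take $\B=\B(\ell)$, $\alpha=\ell_r$, and $\beta=\ell_s$. The factor on the left is nonzero. After each determinant is divided by its value at $0$, the relation has the form \eqref{recurrence} with some constant coefficients on the right. Setting $x=0$ shows that the first coefficient is $1$. Since $d_{\B\alpha}+d_{\B\beta}=d_\B+d_{\B\alpha\beta}+1$, the leading terms show that the second is $q^{d_{\B\beta}-d_{\B\alpha\beta}}$. So the normalized determinants satisfy \eqref{recurrence}. They equal $1$ at $(0,0)$, $(1,0)$, and $(1,1)$. Hence they are the $Q_{m,n}$. \qed

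\subsection{Absence of common zeros}

\begin{lemma}
\label{lem:coprime}
If $Q_v(x)=0$, then $Q_v(x/q)\neq0$ and $Q_{v+u_r}(x)\neq0$ for $r=0,1,2$.
\end{lemma}

\begin{proof}
Note that $x\neq0$. Let $\ell$ be attached to $v$, and let $L=|\B(\ell)|$. Let $\mathcal{V}_\ell(x)$ be the space of polynomials $P$ such that $P(t)\mathsf{E}(t;x)$ contains no power $t^\beta$ with $\beta\in\B(\ell)$. Replacing $t$ by $t/q$ in $P\mathsf{E}$ shows that this space is preserved by
\[
P\mapsto P^\sharp(t)=(1+t/q)(1+xt/q)P(t/q),
\]
which raises the degree by $2$.

Suppose that $P_0,P_1,P_2\in\mathcal{V}_\ell(x)$ have degrees that are distinct modulo $3$. Then $\det(P_j(\omega^kt))_{j,k=0}^2$ is a nonzero polynomial of degree $\sum\deg P_j$. Multiply column $k$ by $\mathsf{E}(\omega^kt;x)$, and combine the columns so as to separate the exponents modulo $3$. This shows that the determinant vanishes at $0$ to order at least $\ell_0+\ell_1+\ell_2$. Hence
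\begin{equation}
\deg P_0+\deg P_1+\deg P_2\ge3L+3.
\label{degrees}
\end{equation}

If $Q_v(x)=0$, then $\mathcal{V}_\ell(x)$ contains some $P\neq0$ of degree less than $L$. Applying \eqref{degrees} to $P,P^\sharp,P^{\sharp\sharp}$ shows that $\deg P=L-1$. Then $\mathcal{V}_\ell(x)$ has no element of degree $L$, because such an element would violate \eqref{degrees} together with $P$ and $P^\sharp$.

If also $Q_{v+u_r}(x)=0$, the same argument with $\ell_r$ raised by $3$ produces an element of $\mathcal{V}_\ell(x)$ of degree $L$. If also $Q_v(x/q)=0$, it produces $\widetilde P\in\mathcal{V}_\ell(x/q)$ of degree $L-1$, and then $(1+xt/q)\widetilde P\in\mathcal{V}_\ell(x)$ has degree $L$. Both are impossible.
\end{proof}

\end{document}
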